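\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Link}{\operatorname{Link}}
\newcommand{\hofiber}{\operatorname{hofiber}}
\newcommand{\del}{\partial}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Spaces of string links up to link homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inclusion of the space of embedded string links into the space of link maps, for any number of components of any dimensions in codimension at least three. We show that it factors through a finite product of iterated loop spaces of spheres, indexed by the Whitehead products with no repeated letter. It follows that Milnor invariants classify links, and families of links, up to link homotopy with only finite ambiguity. No metastable restriction on the dimensions is needed. For one-dimensional strands we also compute the image of the inclusion in homology over every field.
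\end{abstract}

\maketitle
\tableofcontents

\parskip=4pt
\parindent=0cm

\section{Introduction}\label{S:Intro}

Let $\Emb_m$ and $\Link_m$ be the spaces of embeddings and of link maps of $I^{p_1}\sqcup\dots\sqcup I^{p_m}$ in $I^n$ with fixed boundary (see Definition \ref{D:Spaces}). We assume throughout that $p_i\geq1$ and $n-p_i\geq 3$ for all $i$. Our subject is the inclusion
$$\iota\colon\Emb_m\longrightarrow\Link_m,$$
which records what is left of a family of links once each component may pass through itself.

For single string links in $I^3$, the corresponding question has a three-part answer \cite{Milnor,Goldsmith,HL}. Every string link is link homotopic to a pure braid, commutators with a repeated index are trivial, and the remaining commutators are detected by Milnor invariants. Munson and Voli\'c \cite{MV:Links} built cosimplicial models for the spaces of string links and homotopy string links, and proposed finding the Milnor invariants and this classification in the Taylor multi-tower. We prove a version of all three statements for the whole spaces, in codimension at least three.

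For a subset $T\subset\{1,\dots,m\}$ with $r=|T|\geq2$, put
$$p_T=\sum_{i\in T}p_i,\qquad q_T=\min_{i\in T}p_i,\qquad d_T=(r-1)(n-2)+1-p_T.$$
The integer $d_T$ may be negative, but $d_T+q_T\geq2$. Define
$$P=\prod_{|T|\geq2}\big(\Omega^{q_T}S^{d_T+q_T}\big)^{(|T|-2)!},\qquad
Q=\prod_{|T|\geq2}\big(\Omega^{p_T}S^{d_T+p_T}\big)^{(|T|-2)!},$$
and let $\Sigma\colon P\to Q$ be the product of the iterated suspension maps. Let $\Link^e_m$ be the union of the path components of $\Link_m$ which contain an embedding.

\begin{thm}\label{T:Main}
There are maps $g\colon P\to\Emb_m$, $\lambda\colon\Emb_m\to P$ and $\mu\colon\Link^e_m\to Q$ such that
$$\lambda g\simeq \mathrm{id}_P,\qquad \iota\simeq\iota g\lambda,\qquad \mu\iota\simeq\Sigma\lambda .$$
\end{thm}

Thus $\iota$ factors through the retract $P$ of $\Emb_m$, and on $P$ it loses no more information than suspension does. We call the coordinates of $\mu$ the \emph{Milnor invariants}. The theorem has the following consequences.

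\begin{itemize}
\item For each $k\geq0$, the Milnor invariants are finite-to-one on the image of $\pi_k\Emb_m$ in $\pi_k\Link_m$. The image of $\iota$ in rational homotopy, summed over all positive degrees, is finite-dimensional, and we compute it (Theorem \ref{T:Homotopy}).
\item This rational image is detected by the stage $T_{(1,\dots,1)}$ of the multi-tower (Proposition \ref{P:Tower}).
\item If $p_i+p_j\leq n-2$ for all $i\neq j$, then homology has no ambiguity at all. Over any field, a cohomology class of $\Emb_m$ extends to $\Link_m$ if and only if it is pulled back by the Milnor invariants (Theorem \ref{T:Homology}). This covers the spaces of \cite{MV:Links} for every $n>3$ (Corollary \ref{C:Strings}).
\end{itemize}

By comparison, the rational homotopy of $\Emb_m$ itself is governed by graph complexes \cite{ST}. For $m\geq3$ it is infinite-dimensional, already by Proposition \ref{P:Comb} below.

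Several of our ingredients are known. On $\pi_0$, the coordinates of $\lambda$ are versions of Haefliger's linking coefficients \cite{Haefliger}. Higher-dimensional Milnor invariants, and their relation to linking coefficients by suspension, are due to Koschorke \cite{Koschorke}; Munson \cite{Munson} connected them with the calculus of functors. Classifications up to link homotopy in restricted ranges of dimensions can be found in \cite{MR,Koschorke,HK}. The splitting of spaces of links by graphing appears in work of Koytcheff \cite{Koytcheff}.

The closest earlier result on families is that of Komendarczyk, Koytcheff and Voli\'c \cite{KKV}. They used Koschorke's method to show that non-repeating Whitehead products give independent classes in spaces of equidimensional string links. Our construction of $\mu$ follows the same method; see also \cite{CKS}.

The new point is the opposite bound, $\iota\simeq\iota g\lambda$, which says that nothing else survives in any dimension or degree. Its proof is an argument of Eckmann--Hilton type, using a product of link maps which stacks different components in different orders.

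After fixing conventions in Section \ref{S:Conventions}, we comb both spaces in Section \ref{S:Combing}. Section \ref{S:Repeated} proves the factorization and Section \ref{S:Milnor} constructs $\mu$. The consequences are drawn in Section \ref{S:Consequences} and specialized to one-dimensional strands in Section \ref{S:Strings}.

We leave the following questions open.
\begin{itemize}
\item We do not determine the finite ambiguity in Theorem \ref{T:Homotopy} in general.
\item Our proofs use that the complement of the trivial link is simply connected. They do not address codimension two, and in particular they do not settle whether finite type invariants separate classical knots and links.
\end{itemize}

\section{Conventions and notation}\label{S:Conventions}

\textbullet\ \ We invert weak equivalences, and $\simeq$ denotes equality of maps in the resulting homotopy category.

\textbullet\ \ Let $I=[0,1]$, and write $x_1,\dots,x_n$ for the coordinates on $I^n$. We number the components so that $p_1\geq\dots\geq p_m$, and put $c_i=n-p_i$.

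\textbullet\ \ Fix $0<a_1<\dots<a_m<1$. The \emph{trivial link} $e=(e_1,\dots,e_m)$ is given by
$$e_i\colon I^{p_i}\longrightarrow I^n,\qquad e_i(t)=(t,\tfrac12,\dots,\tfrac12,a_i,\tfrac12).$$
We also write $e_i$ for its image. It lies in the plane $x_{n-2}=\frac12$, $x_{n-1}=a_i$.

\textbullet\ \ Loops and links are multiplied by stacking in the first coordinate. When a strict unit and associativity are needed, we let the first coordinate have arbitrary length, as for Moore loops.

\textbullet\ \ $C(k,U)$ is the configuration space of $k$ ordered points in $U$.

\textbullet\ \ Let $Y=\bigvee_i S^{k_i}$ be a finite wedge with all $k_i\geq2$. A \emph{bracket} is an iterated Whitehead product $w\colon S^{N_w}\to Y$ of the inclusions of the spheres, which we call its letters. Its \emph{support} is the set of indices which occur in it. It is \emph{repeating} if some letter occurs more than once. Under $\pi_{*+1}Y=\pi_*\Omega Y$, Whitehead products agree with Samelson products up to sign \cite[Ch.~X]{Whitehead}.

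\textbullet\ \ Hilton's theorem \cite{Hilton} says that the basic brackets induce an isomorphism $\bigoplus_w\pi_*S^{N_w}\to\pi_*Y$. For $q\geq1$, multiplying the maps $\Omega^qw$ in any fixed order therefore gives an equivalence from the weak product of the spaces $\Omega^qS^{N_w}$ to $\Omega^qY$. There are $(|S|-1)!$ non-repeating basic brackets with a given nonempty support $S$.

\section{Combing spaces of links}\label{S:Combing}

\begin{defin}\label{D:Spaces}
For $j\leq m$, let $\Link_j$ be the space of tuples $(f_1,\dots,f_j)$ of maps $f_i\colon I^{p_i}\to I^n$ with pairwise disjoint images, such that $f_i$ equals $e_i$ on the boundary and sends the interior into the interior. Let $\Emb_j$ be the space of such tuples of smooth embeddings which equal $e$ near the boundary. Both spaces are based at $e$.
\end{defin}

Requiring link maps to be smooth and standard near the boundary does not change the weak homotopy type of $\Link_j$.

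The monoid $\pi_0\Emb_j$ is a group. Indeed, reflection gives an inverse up to concordance, and concordance implies isotopy in codimension at least three \cite{Haefliger,Hudson}. Hence $\Emb_j$ and $\Link^e_j$ are group-like monoids. We will use the following standard fact several times.

\begin{lemma}\label{L:Split}
Let $d\colon A\to B$ be a homomorphism of group-like monoids with a homotopy section $s$. Then the map $\hofiber(d)\times B\to A$ given by $(x,b)\mapsto x\cdot s(b)$ is an equivalence.
\end{lemma}

\begin{proof}
Up to homotopy this is a map over $B$. On the homotopy fibers over $b$ it is right multiplication by $s(b)$, which is an equivalence.
\end{proof}

Deleting a component of an embedded link is a fibration, by the isotopy extension theorem. Let $E_j$ be the fiber of $\Emb_j\to\Emb_{j-1}$ over $e$, and let $\Phi_j$ be the homotopy fiber of $\Link_j^e\to\Link_{j-1}^e$.

Both deletions have a homotopy section given by the same rule: compress the coordinate $x_{n-1}$ into $[0,a_j)$ while keeping $[0,a_{j-1}]$ fixed, and then add $e_j$. By Lemma \ref{L:Split} and induction, multiplication gives equivalences
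\begin{equation}\label{E:Products}
E_m\times\dots\times E_1\simeq\Emb_m,\qquad \Phi_m\times\dots\times\Phi_1\simeq\Link^e_m.
\end{equation}
Under them, $\iota$ is the product of the evident maps $E_j\to\Phi_j$.

Fix $j$ and put $q=p_j$. For $i<j$ we have $p_i\geq q$, so $e_i$ is the product of $I^q$ with a flat disc in $I^{n-q}$. Let $D_j$ be the complement of these $j-1$ discs in the interior of $I^{n-q}$, based at the point $y$ for which $e_j=I^q\times\{y\}$. Cutting along hyperplanes of constant $x_{n-1}$ shows that the meridians give an equivalence
$$\bigvee_{i<j}S^{c_i-1}\simeq D_j.$$
In particular $D_j$ is simply connected.

Let $M_j\subset\Link_j$ be the subspace on which $f_i=e_i$ for all $i<j$. Define the \emph{graphing map} by
$$\gamma\colon\Omega^qD_j\longrightarrow M_j,\qquad \gamma(h)_j(t)=(t,h(t)).$$
If we take $h$ smooth and constant near the boundary, then $\gamma$ lands in $E_j$.

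\begin{prop}\label{P:Comb}
There is a map $\rho_j\colon E_j\to\Omega^qD_j$ with $\rho_j\gamma\simeq\mathrm{id}$ such that the inclusion $E_j\to M_j$ is homotopic to $\gamma\rho_j$.
\end{prop}

\begin{proof}
Write the last component of an element of $M_j$ as $(f',f'')\colon I^q\to I^q\times I^{n-q}$. The disjointness condition says exactly that $f''$ takes values in $D_j$. Set $\rho_j(f)=f''$, and move $f'$ to the identity along straight lines.
\end{proof}

The same homotopy shows that $M_j\subset\Link_j^e$. Thus $M_j$ maps to $\Phi_j$ as the strict fiber.

We now define $g$ and $\lambda$. Let $P_j$ be the product of the spaces $\Omega^qS^{N_w}$ over the non-repeating basic brackets $w$ of $D_j$, and let $R_j$ be the weak product over the repeating ones. Order the factors of $P_j$ so that $\sum_{i\in S}2^i$ is non-increasing, where $S$ is the support. Hilton's theorem gives
\begin{equation}\label{E:Hilton}
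P_j\times R_j\simeq\Omega^qD_j.
\end{equation}
Suppose $w$ is non-repeating with support $S$, and let $T=S\cup\{j\}$. Then $q=q_T$ and
$$N_w=1+\sum_{i\in S}(c_i-2)=d_T+q_T.$$
Hence $P=\prod_jP_j$. In terms of \eqref{E:Products}, let $g$ be the product of the maps $P_j\to\Omega^qD_j\to E_j$. Let $\lambda$ be the product of the maps $\rho_j$ followed by the projections to $P_j$. Then $\lambda g\simeq\mathrm{id}$.

\section{Brackets with a repeated letter}\label{S:Repeated}

In this section we show that the factors $R_j$ map trivially to $\Link_j$.

\subsection{A mixed product}

Choose two disjoint congruent squares $A$ and $B$ in the interior of $I^2$, with sides parallel to the axes and centers on $I\times\{\frac12\}$, and with $A$ to the left of $B$. Regard them as affine embeddings of $I^2$.

Choose a smooth path $(\theta_1(s),\theta_2(s))$, $s\in I$, of pairs of disjoint translates of $A$ in the interior of $I^2$. We require it to equal $(A,B)$ on a neighborhood of $[0,a_{j-1}]$ and $(B,A)$ on a neighborhood of $[a_j,1]$. In between, the squares make half a turn around each other.

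For $k=1,2$, define $\beta_k\colon I^n\to I^n$ by applying $\theta_k(x_{n-1})$ to the pair $(x_1,x_n)$ and leaving the other coordinates unchanged. These are orientation-preserving embeddings with disjoint images. For each $l\leq j$,
$$\beta_k^{-1}(e_l)=e_l\qquad\text{and}\qquad \beta_k\circ e_l=e_l\circ\alpha_{k,l},$$
where $\alpha_{k,l}\colon I^{p_l}\to I^{p_l}$ compresses the first coordinate into a subinterval. The subinterval for $k=1$ precedes the one for $k=2$ if $l<j$, and follows it if $l=j$.

\begin{defin}
The \emph{mixed product} $f^1*f^2$ of $f^1,f^2\in\Link_j$ is the link map whose $l^{th}$ component equals $\beta_k\circ f^k_l\circ\alpha_{k,l}^{-1}$ on the image of $\alpha_{k,l}$, for $k=1,2$, and equals $e_l$ elsewhere.
\end{defin}

Let $M^{(l)}\subset\Link_j$ be the subspace on which every component except the $l^{th}$ is standard. It is closed under both products, and $M^{(j)}=M_j$.

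\begin{lemma}\label{L:Mixed}
As maps $M^{(l)}\times M^{(l)}\to M^{(l)}$,
$$f^1*f^2\simeq f^1\cdot f^2\quad\text{if } l<j,\qquad f^1*f^2\simeq f^2\cdot f^1\quad\text{if }l=j.$$
\end{lemma}

\begin{proof}
Let $Y$ be the complement in $I^n$ of the $e_i$ with $i\leq j$ and $i\neq l$. Since $e_l$ is contractible, the collapse $Y\to Y/e_l$ is an equivalence. It induces an equivalence $M^{(l)}\to\Omega^{p_l}(Y/e_l)$ which takes stacking to the loop product.

Each $\beta_k$ induces a based self-map $\bar\beta_k$ of $Y/e_l$. The image of $f^1*f^2$ is, up to reparametrization, the loop product of $\bar\beta_1f^1$ and $\bar\beta_2f^2$, taken in the order of the two subintervals. It therefore suffices to show that $\bar\beta_k$ is based homotopic to the identity.

The space $Y/e_l$ is simply connected and is equivalent to the wedge of the meridians of the $e_i$, $i\neq l$. The embedding $\beta_k$ carries $e_i$ into itself and preserves the orientations of both $I^n$ and $e_i$. So it carries a small oriented meridian of $e_i$ to a sphere freely homotopic to that meridian. By simple connectivity, $\bar\beta_k$ fixes the based homotopy class of each sphere in the wedge, and is thus homotopic to the identity.
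\end{proof}

\subsection{The vanishing result}

We first treat the case in which the last component is an arc. For $i<j$, let $D_j^{(i)}\supset D_j$ be the space obtained by putting the $i^{th}$ disc back.

\begin{lemma}\label{L:Commute}
Suppose $p_j=1$. Let $u\in\pi_a\Omega D_j$ and $v\in\pi_b\Omega D_j$, with $a,b\geq1$, both vanish in $\Omega D_j^{(i)}$ for the same $i$. Then $\gamma$ sends the Samelson product $\langle u,v\rangle$ to zero in $\pi_{a+b}\Link_j$.
\end{lemma}

\begin{proof}
Represent $\gamma u$ and $\gamma v$ by families of graphs $U\colon S^a\to\Emb_j$ and $V\colon S^b\to\Emb_j$. They take values in $M^{(j)}$.

Once the $i^{th}$ component is deleted, $U$ becomes null-homotopic through embeddings, because we can graph a null-homotopy of $u$ in $\Omega D_j^{(i)}$. Deletion is a fibration, so $U$ is homotopic in $\Emb_j$ to a family $U'$ in which only the $i^{th}$ component moves. In the same way $V\simeq V'$. Thus $U'$ and $V'$ take values in $M^{(i)}$.

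Apply Lemma \ref{L:Mixed} once with $l=j$ and once with $l=i$. As maps $S^a\times S^b\to\Link_j$,
$$V\cdot U\ \simeq\ U*V\ \simeq\ U'*V'\ \simeq\ U'\cdot V'\ \simeq\ U\cdot V.$$
All these maps land in the path component of $e$, which is a group-like monoid $H$. So the commutator of $U$ and $V$ is trivial in $[S^a\times S^b,H]$. The map $[S^a\wedge S^b,H]\to[S^a\times S^b,H]$ is injective, and hence $\langle\gamma u,\gamma v\rangle=0$. Since $\gamma$ is multiplicative, this class is $\gamma\langle u,v\rangle$.
\end{proof}

\begin{prop}\label{P:Repeated}
Let $q=p_j$ be arbitrary, and let $w\colon S^N\to D_j$ be any repeating bracket. Then
$$\Omega^qS^N\xrightarrow{\ \Omega^qw\ }\Omega^qD_j\xrightarrow{\ \gamma\ }\Link_j$$
is null-homotopic as a based map.
\end{prop}

\begin{proof}
Suppose first that $q=1$, and that the $i^{th}$ letter is repeated. The smallest sub-bracket containing two given occurrences of it has the form $[u,v]$, with the letter occurring in both $u$ and $v$. Both vanish in $D_j^{(i)}$. By Lemma \ref{L:Commute}, $\gamma$ kills the adjoint of this sub-bracket. As $\gamma$ preserves Samelson products, it also kills the adjoint $S^{N-1}\to\Omega D_j$ of $w$.

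By the theorem of James \cite{James}, $\Omega S^N$ is equivalent to the free topological monoid on the based space $S^{N-1}$. On this monoid, $\gamma\circ\Omega w$ is the homomorphism extending a null-homotopic map $S^{N-1}\to\Link_j$. A based null-homotopy extends multiplicatively, which proves the case $q=1$.

For general $q$, delete the first $q-1$ coordinates. Let $\Link'$ be the resulting space of link maps, with components of dimensions $p_i-q+1$, $i\leq j$, in $I^{n-q+1}$. The codimensions and the space $D_j$ are unchanged, and the last component is now an arc. There is a map $\Omega^{q-1}\Link'\to\Link_j$ which sends $F$ to the link map with components $(s,t)\mapsto(s,F(s)_i(t))$. The map in the statement factors as
$$\Omega^{q-1}(\Omega S^N)\longrightarrow\Omega^{q-1}\Link'\longrightarrow\Link_j.$$
The first arrow is obtained by looping a map which we have just shown to be null-homotopic.
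\end{proof}

\begin{cor}\label{C:Factor}
$\iota\simeq\iota g\lambda$.
\end{cor}

\begin{proof}
The map $R_j\to\Link_j$ is a product of maps from Proposition \ref{P:Repeated}. Their based null-homotopies multiply to a null-homotopy on the weak product. By \eqref{E:Hilton} and Proposition \ref{P:Comb}, the inclusion $E_j\to\Link_j$ is therefore homotopic to the composite $E_j\to P_j\to E_j\to\Link_j$. Now multiply over $j$ as in \eqref{E:Products}.
\end{proof}

\section{Milnor invariants}\label{S:Milnor}

We construct $\mu$ separately on each factor $\Phi_j$ of \eqref{E:Products}. Fix $j$, and put
$$q=p_j,\qquad X=\prod_{i<j}S^{p_i},\qquad W=\bigvee_{i<j}S^{n-1},\qquad G=\Map(X,W).$$
The space $G$ is based at the constant map to the wedge point.

\subsection{Evaluation at one point of each component}\label{S:Evaluation}

Identify $S^{p_i}$ with the boundary of the cube
$$K_i=I^{p_i}\times\{(\tfrac12,\dots,\tfrac12,a_i)\}\times[-1,\tfrac12]\subset\R^n.$$
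The top face of $K_i$ is $e_i$, and its other faces miss the interior of $I^n$. Replacing the top face by $f_i$ closes $f\in\Link_j$ up to a link map of spheres $\hat f_i\colon S^{p_i}\to\R^n$. Base $S^q=\del K_j$ at a point $b$ of the bottom face.

Let $Z$ be the space of pairs $(z,h)$, where $z\in C(j-1,\R^n-\{b\})$ and $h\colon S^q\to\R^n-z$ sends the basepoint to $b$. The projection to $z$ is a fiber bundle, with a section given by taking $h$ constant. Define a version of Koschorke's map by
$$\kappa_j\colon\Link_j\longrightarrow\Map(X,Z),\qquad
\kappa_j(f)(\xi)=\big((\hat f_i(\xi_i))_{i<j},\hat f_j\big).$$
It covers a map from $\Link_{j-1}$ to the base of the fibration
\begin{equation}\label{E:Fibration}
\Map(X,Z)\longrightarrow\Map\big(X,C(j-1,\R^n-\{b\})\big).
\end{equation}
Let $\Gamma$ be the fiber containing $\kappa_j(e)$. Taking homotopy fibers gives a map $\Phi_j\to\Gamma$ which agrees with $\kappa_j$ on $M_j$.

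Choose $0<\epsilon<\frac14$ so that the $a_i$ are more than $2\epsilon$ apart. Write a nonzero vector of $\R^n$ as $(v',v_n)$. Define $\phi\colon\R^n-\{0\}\to D^{n-1}/\del D^{n-1}=S^{n-1}$ by
$$\phi(v)=\frac{v'}{\epsilon\min(v_n,1)}\qquad\text{if } |v'|<\epsilon\min(v_n,1),$$
and by sending all other $v$ to the basepoint. This is the collapse onto a neighborhood of a ray, and is an equivalence.

Let $\xi\in X$, and let $x$ be different from all the points $\hat e_i(\xi_i)$, $i<j$. At most one of the values $\phi(x-\hat e_i(\xi_i))$ differs from the basepoint, so together they define a point $\Psi(\xi,x)\in W$. It is the wedge point whenever $x_{n-1}=a_j$. Composition with $\Psi$ therefore gives a map $\Gamma\to\Omega^qG$.

Let $t_0$ be the center of $I^q$, and define a based map $\psi\colon D_j\to G$ by $\psi(x)(\xi)=\Psi(\xi,(t_0,x))$. The composite
\begin{equation}\label{E:Composite}
\Omega^qD_j\xrightarrow{\ \gamma\ }M_j\longrightarrow\Phi_j\longrightarrow\Gamma\longrightarrow\Omega^qG
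\end{equation}
sends $h$ to the loop $t\mapsto\Psi(-,(t,h(t)))$. Moving the first $t$ linearly to $t_0$ shows that \eqref{E:Composite} is homotopic to $\Omega^q\psi$.

\subsection{The value on a non-repeating bracket}

For $S\subset\{1,\dots,j-1\}$, put $p_S=\sum_{i\in S}p_i$. The collapse $X_+\to\bigwedge_{i\in S}S^{p_i}$ induces a map $\chi_S\colon\Omega^{p_S}W\to G$.

If $w$ is a non-repeating bracket of $D_j$ with support $S$, let $\bar w$ be the same bracket in the spheres of $W$. Its source has dimension $1+|S|(n-2)=N_w+p_S$.

\begin{lemma}\label{L:Bracket}
For a suitable orientation of the source of $\bar w$, the map $\psi\circ w$ is homotopic to
$$S^{N_w}\longrightarrow\Omega^{p_S}S^{N_w+p_S}\xrightarrow{\ \Omega^{p_S}\bar w\ }\Omega^{p_S}W\xrightarrow{\ \chi_S\ }G,$$
where the first arrow is the suspension map.
\end{lemma}

\begin{proof}
First let $w$ be the $i^{th}$ meridian. Take it of radius less than $\epsilon$. Join it to the basepoint by an arc along which $x_{n-1}$ changes from $a_j$ to $a_i$ only while $x_{n-2}=\frac18$. Then only the $i^{th}$ collapse contributes to $\psi\circ w$, so its adjoint factors through a map
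$$S^{p_i}_+\wedge S^{c_i-1}\longrightarrow S^{n-1}$$
to the $i^{th}$ sphere of $W$. The degree on the top cell is, up to sign, the linking number of the meridian with $\del K_i$. This is $\pm1$. The source has dimension $n-1$, so Hopf's theorem proves the claim for a single letter.

In general, pass to Samelson products in $\Omega G=\Map(X,\Omega W)$, where commutators are formed pointwise on $X$. Suppose two classes are pulled back from maps
$$u\colon S^{p_S}\wedge S^a\to\Omega W,\qquad v\colon S^{p_{S'}}\wedge S^b\to\Omega W,$$
with $S\cap S'=\emptyset$. Their Samelson product is then the pullback of $\langle u,v\rangle$ along the map $X_+\to S^{p_S}\wedge S^{p_{S'}}$, after permuting smash factors. Because $S$ and $S'$ are disjoint, this map is the collapse for $S\cup S'$. The lemma follows by induction on the length of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
It remains to construct $\mu$. For a complex $X'$, the fibration $\Map(X'\times S^p,W)\to\Map(X',W)$ has a section, and its fiber is $\Omega^p\Map(X',W)$. Apply $\Omega^q$ and Lemma \ref{L:Split}, removing the spheres of $X$ one at a time starting with the last. We find that the product of the maps $\Omega^q\chi_S$ is an equivalence
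$$\prod_{S\subset\{1,\dots,j-1\}}\Omega^{q+p_S}W\longrightarrow\Omega^qG,$$
with the factors in decreasing order of $\sum_{i\in S}2^i$.

Decompose the factor indexed by $S$ using Hilton's theorem, and retain the non-repeating basic brackets $\bar w$ with support exactly $S$, ordered as in $P_j$. This exhibits
$$Q_j=\prod_w\Omega^{q+p_S}S^{N_w+p_S}$$
as a direct factor of $\Omega^qG$. Here $w$ runs over the same set as for $P_j$, and $S$ is its support. Let $\mu_j$ be the composite $\Phi_j\to\Omega^qG\to Q_j$. We have $Q=\prod_jQ_j$, and we set $\mu=\prod_j\mu_j$ using \eqref{E:Products}.

The composite \eqref{E:Composite} is homotopic to the multiplicative map $\Omega^q\psi$. By Lemma \ref{L:Bracket}, its restriction to $P_j$ is the product of suspensions $P_j\to Q_j$, followed by the inclusion of the factor $Q_j$. Hence $\mu\iota g\simeq\Sigma$, and Corollary \ref{C:Factor} gives $\mu\iota\simeq\mu\iota g\lambda\simeq\Sigma\lambda$.
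\end{proof}

\section{The image in homotopy and homology}\label{S:Consequences}

\subsection{Homotopy}

Let $L_k$ be the image of $\pi_k\Emb_m\to\pi_k\Link_m$. It is the group of based $S^k$-families of string links up to link homotopy.

\begin{thm}\label{T:Homotopy}
For every $k\geq0$, the map $\mu_*\colon L_k\to\pi_kQ$ is finite-to-one, and $L_k$ is infinite if and only if $k=d_T$ for some $T$. For $k\geq1$, the abelian group $L_k$ is finitely generated of rank
$$\sum_{T\,:\,d_T=k}(|T|-2)!\,.$$
\end{thm}

\begin{proof}
Each factor $\Omega^qS^N$ of $P$, indexed by a bracket $w$, gives a homomorphism $h_w\colon\pi_{k+q}S^N\to L_k$. By Theorem \ref{T:Main}, every element of $L_k$ is an ordered product $\prod_wh_w(z_w)$, and $\mu_*$ sends it to the tuple of suspensions of the $z_w$.

By Serre's theorem \cite{Serre}, $\pi_{k+q}S^N$ is finite except in two cases.
\begin{enumerate}
\item If $k+q=N$, that is, if $k=d_T$, then the group is $\Z$ and suspension is injective on it.
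\item If $N$ is even and $k+q=2N-1$, then the Whitehead square of the identity generates a subgroup of finite index. It is killed by $h_w$, by Proposition \ref{P:Repeated} applied to $[w,w]$.
\end{enumerate}
So $\mu_*$ determines the integers $z_w$ with $d_T=k$, and every other $h_w$ has finite image. All the assertions follow.
\end{proof}

Every link of spheres is the closure of a string link, and a link homotopy of string links closes up. This gives the following.

\begin{cor}
If no $d_T$ is zero, then smooth links $S^{p_1}\sqcup\dots\sqcup S^{p_m}\to S^n$ fall into finitely many link homotopy classes.
\end{cor}

\begin{example}
Take three $3$-discs in $I^6$. Then $\pi_0P=(\pi_3S^2)^3\times\pi_3S^3$. The Whitehead square in $\pi_3S^2$ is twice a generator, and a generator has nonzero suspensions. Here the two bounds meet, so $\mu_*$ is injective on $L_0$ and identifies it with $(\Z/2)^3\times\Z$.
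\end{example}

Let $T_{\vec 1}\Link_m$ be the stage of degree $(1,\dots,1)$ of the Taylor multi-tower of \cite{MV:Multi,MV:Links}.

\begin{prop}\label{P:Tower}
For $k\geq1$, the map $L_k\to\pi_kT_{\vec 1}\Link_m$ has finite kernel.
\end{prop}

\begin{proof}
Regard $\kappa_j$ as defined on $\Link_m$ by first deleting the components after the $j^{th}$. Its target still makes sense when each $I^{p_i}$ is replaced by an open subset containing the boundary, the other faces of $K_i$ being kept. The resulting functor takes a union of two open sets in any one variable to a homotopy pullback. So it is polynomial of degree $\leq1$ in each variable, and agrees with its own approximation $T_{\vec1}$ \cite{MV:Multi}. Therefore $\kappa_j$ factors through $T_{\vec 1}\Link_m$.

The fibration \eqref{E:Fibration} has a section. This section meets $\Gamma$ in the path component of $\kappa_j(e)$, because $\hat e_j$ contracts to $b$ inside $K_j$. Hence $\pi_k\Gamma\to\pi_k\Map(X,Z)$ is injective.

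The elements $\sum h_w(z_w)$, summed over the $w$ with $d_T=k$, form a subgroup of finite index in $L_k$. Take a nonzero element $\alpha$ of this subgroup, and let $j$ be least such that some $z_w$ belonging to $P_j$ is nonzero. After the later components are deleted, $\alpha$ is represented by its part in $P_j$. The image of that part in $\pi_k\Gamma$ is nonzero, since it is nonzero in $\pi_kQ_j$. So $\kappa_j(\alpha)\neq0$. The kernel thus meets a subgroup of finite index trivially, and is finite.
\end{proof}

\subsection{Homology}

Let $\F$ be a field. Suppose that $p_i+p_j\leq n-2$ for all $i\neq j$, so that every $d_T$ is positive. With $q=q_T$ and $N=d_T+q_T$, put
$$B_T=\begin{cases}\Omega^qS^N,& N\text{ odd or }\operatorname{char}\F=2;\\
\Omega^{q-1}S^{N-1},&\text{otherwise.}\end{cases}$$
Let $B$ be the product of $(|T|-2)!$ copies of each $B_T$. It maps to $P$ by identities and suspensions.

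\begin{thm}\label{T:Homology}
The map $B\to P\to\Link_m$ takes $H_*(B;\F)$ isomorphically onto the image of $H_*(\Emb_m;\F)$. A class in $H^*(\Emb_m;\F)$ extends to $\Link_m$ if and only if it lies in the image of $(\mu\iota)^*$.
\end{thm}

\begin{proof}
We use two classical facts.
\begin{enumerate}
\item For $N$ even, the product of the suspension map and the looped Whitehead square is a map $S^{N-1}\times\Omega S^{2N-1}\to\Omega S^N$ which is an equivalence after inverting $2$ \cite{Serre}.
\item For $0\leq a<N$, every iterated suspension of $\Omega^aS^N$ is injective on $H_*(-;\F)$, provided that $N$ is odd or $\operatorname{char}\F=2$ \cite[Ch.~III]{CLM}.
\end{enumerate}

By Corollary \ref{C:Factor}, $H_*(\Emb_m)$ and $H_*(P)$ have the same image in $H_*(\Link_m)$. If $\operatorname{char}\F\neq2$, apply $\Omega^{q-1}$ to the map in (1) for each factor of $P$ with $N$ even. The resulting factor $\Omega^qS^{2N-1}$ maps trivially to $\Link_m$, by Proposition \ref{P:Repeated} applied to $[w,w]$. So $H_*(B)$ also has the same image.

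By (2) and the K\"unneth theorem, $H_*(B)\to H_*(Q)$ is injective. This map factors through $H_*(\Link_m^e)$, which proves the first assertion. It also shows that $\iota_*$ and $(\mu\iota)_*$ have the same kernel. The second assertion is the dual statement.
\end{proof}

\section{The case of one-dimensional strands}\label{S:Strings}

Now let all $p_i=1$ and $n>3$. Then $\Link_m$ is the space of homotopy string links of \cite{MV:Links}. For $2\leq r\leq m$, put
$$d_r=(r-1)(n-3),\qquad \nu_r=\binom mr(r-2)!\,.$$
Thus $P=\prod_r(\Omega S^{d_r+1})^{\nu_r}$, and the map $g$ takes values in pure braids. The number $\nu_r$ is also the number of independent Milnor link homotopy invariants of length $r$ for classical string links.

The space $Q$ has $\nu_r$ factors $\Omega^rS^{d_r+r}$. Each has a fundamental cohomology class in degree $d_r$, and we call its pullback by $\mu\iota$ a \emph{Milnor class}.

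\begin{cor}\label{C:Strings}
The classes in $H^*(\Emb_m;\F)$ which extend to the space of homotopy string links form a subalgebra. Its Poincar\'e series is
$$\prod_{d_r\ \mathrm{even}}(1-t^{d_r})^{-\nu_r}\prod_{d_r\ \mathrm{odd}}(1+t^{d_r})^{\nu_r}$$
if $\operatorname{char}\F\neq2$, and $\prod_r(1-t^{d_r})^{-\nu_r}$ if $\operatorname{char}\F=2$. In characteristic zero it is the free graded-commutative algebra on the Milnor classes.
\end{cor}

\begin{proof}
By Theorem \ref{T:Homology}, the subalgebra restricts isomorphically to $H^*(B;\F)$. The factors of $B$ are the spaces $\Omega S^{d_r+1}$ or $S^{d_r}$, which gives the series. In characteristic zero, the cohomology of each factor is freely generated by its fundamental class, and this class is the restriction of the corresponding Milnor class.
\end{proof}

\begin{rem}
Koytcheff, Munson and Voli\'c \cite{KMV} construct real cohomology classes of the space of homotopy string links by configuration space integrals. For $n>3$, Corollary \ref{C:Strings} shows that each of these classes restricts on embedded string links to a polynomial in the Milnor classes. In particular, its restriction vanishes unless its degree is a multiple of $n-3$.
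\end{rem}

\end{document}
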